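\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Dis}{{\mathbb D}}
\newcommand{\Sf}{{\mathbb S}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hy}[1]{\ensuremath{({\mathcal H}_{#1})}}
\newcommand{\Hs}{\ensuremath{({\mathcal H}_4^*)}}
\DeclareMathOperator{\epi}{epi}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title[Exact symmetry and exceptional sets]{Exact symmetry and exceptional sets in the monotonicity trick}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The symmetric monotonicity trick of Squassina is extended to lower semi-continuous functionals and its conclusion is strengthened. Under mild further assumptions, satisfied by quasi-linear functionals with critical growth, for almost every value of the parameter there is a bounded Palais-Smale sequence at the Mountain Pass level made of exactly symmetric elements. Without further assumptions this is false. The possible sets of exceptional parameters for families $A-\lambda B$ are also determined. Every null set is contained in one of them, even for smooth functionals on a Hilbert space.
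\end{abstract}
\maketitle

\section{Introduction}
A functional with Mountain Pass geometry may have no \emph{bounded} Palais-Smale sequence at its minimax level. The \emph{monotonicity trick} of {\sc Struwe} \cite{struwe} shows that this is rare within a one-parameter family $f(\lambda;\cdot)$ on a Banach space $X$. {\sc Jeanjean} \cite{Jj} proved, for $C^1$ families $A-\lambda B$ with $B\geq0$ and $A$ or $B$ coercive, that such a sequence exists at the level $c(\lambda)$ for almost every $\lambda$, and {\sc Jeanjean-Toland} \cite{JT} dispensed with monotonicity. Building on the symmetric minimax principle of {\sc Van Schaftingen} \cite{vansch}, {\sc Squassina} \cite[Theorem 3.1]{sq} treated continuous functionals which do not increase under polarization, and obtained bounded Palais-Smale sequences which are \emph{almost symmetric}:
\begin{equation}\label{almost}
\|u_h-u_h^*\|_V\to0 .
\end{equation}
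Here $V\supset X$ is a space with a weaker norm, and $u^*$ is, for instance, the Schwarz symmetrization of $u$. More recently, {\sc Byeon-Ikoma-Malchiodi-Mari} \cite{bimm} established the trick, without \eqref{almost}, for the lower semi-continuous families $\lambda\Psi-\Phi$ with $\Psi$ convex and $\Phi$ of class $C^1$. See \cite{yz} for an application, and \cite{bcjs} for a smooth version with Morse index information.

This paper has three goals.

The first and main one is to replace \eqref{almost} by
\[
u_h=u_h^*,
\]
with the level and the slope still computed in the whole of $X$, and with no Palais-Smale condition. One cannot just symmetrize paths, since $u\mapsto u^*$ is discontinuous in Sobolev spaces \cite{almlieb}. We apply instead Ekeland's principle to a relaxed minimax functional on paths in $V$, and we deform in a sequence of equivalent norms of $X$ which decreases to the norm of $V$. This gives Theorem~\ref{exact}. It also gives a stronger form of criticality: in the $C^1$ case $df(\lambda;u_h)\to0$ in the norm dual to that of $V$. The theorem applies to the quasi-linear functionals which motivated \cite{sq}, even with unbounded coefficients and critical growth. It needs a closedness assumption, and we show that under the hypotheses of \cite{sq} alone exact symmetry can fail.

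The second goal is to pass from continuous to lower semi-continuous functionals (Theorem~\ref{lsc}). This extension was expected in \cite[Remark 3.4]{sq}. It contains both \cite[Theorem 3.1]{sq} and the Mountain Pass case of the monotonicity trick in \cite{bimm}.

The third goal is to decide whether ``almost every'' can be improved. An example of {\sc Brezis-Nirenberg} (see \cite{Jj}) shows that exceptional parameters may exist. Theorem~\ref{except} describes exactly which sets occur as the set of exceptional parameters of a family $A-\lambda B$. In particular, no smaller class of negligible sets can replace the null sets in \cite{Jj,JT,sq}.

Section~\ref{prel} collects the tools, Section~\ref{res} contains the assumptions and the statements, and Section~\ref{proofs} the proofs.

\section{Some preliminary facts}\label{prel}
We write $\Dis$ for the closed unit ball of a Euclidean space and $\Sf$ for its boundary.

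\subsection{Tools from symmetrization theory}
We use the framework of \cite{vansch,sq}. Let $(X,\|\cdot\|)$ be a Banach space continuously embedded in a Banach space $V$. After rescaling, $\|u\|_V\leq\|u\|$. Let $S\subset X$ and let ${\mathcal H}_*$ be a path-connected space. We are given a map $S\to S$, $u\mapsto u^*$, and a continuous map $S\times{\mathcal H}_*\to S$, $(u,H)\mapsto u^H$, such that
\[
(u^*)^H=(u^H)^*=u^*,\qquad u^{HH}=u^H,\qquad \|u^H-v^H\|_V\leq\|u-v\|_V,
\]
and $u^{H_1\cdots H_n}\to u^*$ in $V$ for a fixed sequence $(H_n)$. For $u\in X$ one puts $u^*=\Theta(u)^*$, where $\Theta:X\to S$ is a retraction which is Lipschitz for $\|\cdot\|_V$. Then $u^{**}=u^*$ and, for some $C_\Theta>0$,
\begin{equation}\label{lip}
\|u^*-v^*\|_V\leq C_\Theta\|u-v\|_V\qquad\text{for all $u,v\in X$.}
\end{equation}
Let $\Sigma=\{u\in X:u=u^*\}$ and let $\overline\Sigma$ be its closure in $V$. By \eqref{lip}, $\overline\Sigma\cap X=\Sigma$.

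In the \emph{Schwarz framework}, $\Omega$ is $\R^N$ or a ball centered at $0$, $1<p<N$, $X=W^{1,p}_0(\Omega)$, $V=L^p\cap L^{p^*}(\Omega)$, $S$ is the cone of nonnegative functions, $\Theta(u)=|u|$, and $u^H$ is the polarization with respect to a closed half-space $H\ni0$. In the \emph{trivial framework}, $S=X=V$ and $u^H=u^*=u$.

We shall use the following result, \cite[Proposition 3.1]{vansch}.

\begin{proposition}\label{approx}
Let $\gamma\in C(\Dis,S)$, $H_0\in{\mathcal H}_*$, $\delta>0$, and let $M\subset\Dis\setminus\Sf$ be compact. There is $\tilde\gamma\in C(\Dis,S)$ such that each $\tilde\gamma(\tau)$ is obtained from $\gamma(\tau)$ by finitely many polarizations, $\tilde\gamma=\gamma^{H_0}$ on $\Sf$, and $\|\tilde\gamma-\gamma^*\|_V\leq\delta$ on $M$.
\end{proposition}

\subsection{Tools from non-smooth critical point theory}
We follow \cite{cdm,dm}. Let $\phi$ be a continuous function on a metric space $(Y,d)$. Its \emph{weak slope} $|d\phi|(y)$ is the supremum of the $\sigma\geq0$ for which there are $\delta>0$ and a continuous ${\mathcal D}:B(y,\delta)\times[0,\delta]\to Y$ with $d({\mathcal D}(z,t),z)\leq t$ and $\phi({\mathcal D}(z,t))\leq\phi(z)-\sigma t$. It is lower semi-continuous in $y$. The next lemma is \cite[Theorem 2.3]{corv}, in the form used in \cite{sq}.

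\begin{lemma}\label{qdl}
Let $Y$ be complete, $Z\subset Y$ closed, $\ell\in\R$ and $\delta,\sigma>0$. Suppose that $|d\phi|(y)>2\sigma$ whenever $|\phi(y)-\ell|\leq2\delta$ and $d(y,Z)\leq\delta/\sigma$. Then there is a continuous ${\mathcal D}:Y\times[0,1]\to Y$ such that $d({\mathcal D}(y,t),y)\leq\delta t/\sigma$, $\phi({\mathcal D}(y,t))\leq\phi(y)$, and $\phi({\mathcal D}(y,1))\leq\ell-\delta$ for all $y\in Z$ with $\phi(y)\leq\ell+\delta$.
\end{lemma}

Let $g:X\to\R\cup\{+\infty\}$ be lower semi-continuous. The set $\epi g=\{(u,\xi):g(u)\leq\xi\}$ is complete for the norm $(\|u\|^2+\xi^2)^{1/2}$ of $X\times\R$. On it we consider $\G_g(u,\xi)=\xi$, and for $u\in\dom g$ we set
\[
|dg|(u)=s/\sqrt{1-s^2}\in[0,+\infty],\qquad s=|d\G_g|(u,g(u)).
\]
If $g$ is continuous, this agrees with the previous definition, and $|d\G_g|(u,\xi)=1$ for $\xi>g(u)$. If $g$ is $C^1$, then $|dg|(u)=\|dg(u)\|$. In all cases
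\begin{equation}\label{strong}
|dg|(u)\leq\limsup_{w\to u}\frac{(g(u)-g(w))^+}{\|u-w\|}.
\end{equation}

\begin{lemma}\label{crit}
Let $u\in\dom g$, $\ell\in\R$, and let $T:X\to X$ be continuous. Suppose that for some $\delta>0$
\begin{equation}\label{descent}
g(v-tT(v))\leq(1-t)g(v)+t\ell
\end{equation}
whenever $v\in\dom g$, $\|v-u\|<\delta$ and $0\leq t\leq\delta$. Then
\[
|d\G_g|(u,\xi)\geq\frac{\xi-\ell}{\sqrt{(\xi-\ell)^2+\|T(u)\|^2}}\qquad\text{if $\xi\geq g(u)$ and $\xi>\ell$.}
\]
In particular, $g(u)\leq\ell+|dg|(u)\|T(u)\|$ if $|dg|(u)<\infty$.
\end{lemma}
\begin{proof}
Near $(u,\xi)$, the map $((v,\mu),t)\mapsto(v-tT(v),\mu-t(\mu-\ell))$ takes values in $\epi g$. It moves points by $t((\mu-\ell)^2+\|T(v)\|^2)^{1/2}$ and lowers $\G_g$ by $t(\mu-\ell)$. It suffices to rescale $t$.
\end{proof}

All of this applies to the equivalent norms
\[
\|u\|_k=\max\{\|u\|_V,\|u\|/k\},\qquad k=1,2,\dots
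\]
We mark the corresponding slopes and distances with the index $k$. The norms decrease with $k$, so the slopes increase, and we put
\[
|dg|_\infty(u)=\sup_k|dg|_k(u)\geq|dg|_1(u)=|dg|(u).
\]
For $g\in C^1(X)$ we have $|dg|_\infty(u)=\sup\{dg(u)w:w\in X,\ \|w\|_V\leq1\}$.

\begin{definition}[\cite{sq}]
An $(SBPS)_c$-sequence for $g$ is a bounded sequence $(u_h)\subset X$ with $g(u_h)\to c$, $|dg|(u_h)\to0$ and $\|u_h-u_h^*\|_V\to0$.
\end{definition}

\section{The results}\label{res}
\subsection{Assumptions}
Let $\Lambda$ be a compact interval, $f:\Lambda\times X\to\R\cup\{+\infty\}$, $\Gamma_0\subset C(\Sf,X)$ and $\Gamma=\{\gamma\in C(\Dis,X):\gamma|_\Sf\in\Gamma_0\}$. Set
\[
c(\lambda)=\inf_{\gamma\in\Gamma}\sup_{\tau\in\Dis}f(\lambda;\gamma(\tau)),\qquad
a(\lambda)=\sup_{\gamma\in\Gamma_0}\sup_{\tau\in\Sf}f(\lambda;\gamma(\tau)).
\]

\noindent\Hy1 Each $g=f(\lambda;\cdot)$ is lower semi-continuous and
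\begin{equation}\label{epic}
\inf\{|d\G_g|(u,\xi):g(u)<\xi\}>0.
\end{equation}

\noindent\Hy2 $a(\lambda)<c(\lambda)<+\infty$ for all $\lambda\in\Lambda$.
\medskip

\noindent\Hy3 If $(\lambda_h)\subset\Lambda$ increases strictly to $\lambda$ and the sequences
\[
f(\lambda_h;u_h),\qquad -f(\lambda;u_h),\qquad\frac{f(\lambda_h;u_h)-f(\lambda;u_h)}{\lambda-\lambda_h}
\]
are bounded above, then $(u_h)$ is bounded in $X$ and $\limsup_h[f(\lambda;u_h)-f(\lambda_h;u_h)]\leq0$.
\medskip

\noindent\Hy4 $f(\lambda;u^H)\leq f(\lambda;u)$ on $\Lambda\times S\times{\mathcal H}_*$. For each $\gamma\in\Gamma$ there are $\hat\gamma\in\Gamma\cap C(\Dis,S)$ and $H_0\in{\mathcal H}_*$ such that $\hat\gamma^{H_0}|_\Sf\in\Gamma_0$ and $f(\lambda;\hat\gamma(\tau))\leq f(\lambda;\gamma(\tau))$ on $\Lambda\times\Dis$.
\medskip

For exact symmetry we use two more conditions.
\medskip

\noindent\Hs\ Condition \Hy4 holds with $\hat\gamma(\tau)^*=\gamma(\tau)^*$ for all $\tau$.
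\medskip

\noindent\Hy5 For each $g=f(\lambda;\cdot)$ and all $b,\sigma\in\R$:
\begin{itemize}
\item[(i)] the set $\{u\in X:g(u)\leq b,\ \|u\|_V\leq b\}$ is bounded in $X$;
\item[(ii)] if $v_k\to u$ in $V$, $g(v_k)\to b$ and $|dg|_k(v_k)\leq\sigma$ for all $k$, then $u\in X$, $g(u)=b$ and $|dg|_\infty(u)\leq\sigma$.
\end{itemize}

\subsubsection{Some remarks on the assumptions}
The hypotheses of \cite{sq} imply \Hy1--\Hy4, because continuous functionals satisfy \eqref{epic}. This is the usual condition in the lower semi-continuous theory \cite{cdm,dm,sqrad}. Condition \Hs\ holds as soon as \Hy4 does with $\hat\gamma=\Theta\circ\gamma$, as in the examples of \cite{sq}.

Condition \Hy5(ii) only concerns sequences which already converge in $V$. It is therefore unaffected by the loss of compactness due to translations or critical growth. By the lower semi-continuity of each $|d\G_g|_j$, its last assertion follows once $g(u)=b$ and a subsequence of $(v_k)$ converges in $X$.

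\subsection{Statements}

\begin{theorem}\label{lsc}
Assume \Hy1--\Hy4. For almost every $\lambda\in\Lambda$ there is an $(SBPS)_{c(\lambda)}$-sequence for $f(\lambda;\cdot)$. Every cluster point $u\in X$ of such a sequence satisfies $u=u^*$, $f(\lambda;u)=c(\lambda)$ and $|df(\lambda;\cdot)|(u)=0$.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{exact}
Assume \Hy1--\Hy3 and \Hs. For almost every $\lambda\in\Lambda$ the following hold.
\begin{itemize}
\item[(a)] There is $R>0$ such that, for every $\sigma>0$, one can find $u\in\overline\Sigma$ with $\|u\|_V\leq R$ and $(v_k)\subset X$ with
\[
v_k\to u\ \text{in $V$},\quad \lim_kf(\lambda;v_k)\in[c(\lambda),c(\lambda)+\sigma],\quad|df(\lambda;\cdot)|_k(v_k)\leq\sigma .
\]
\item[(b)] If \Hy5 holds, there is a sequence $(u_h)$, bounded in $X$, with
\[
u_h=u_h^*,\qquad f(\lambda;u_h)\to c(\lambda),\qquad|df(\lambda;\cdot)|_\infty(u_h)\to0.
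\]
\end{itemize}
\end{theorem}

We verify the assumptions for two classes. The first is of the type studied in \cite{szulkin}.

\begin{corollary}\label{convex}
Let $X$ be reflexive and $f(\lambda;\cdot)=\Psi_\lambda+\Phi_\lambda$, with $\Psi_\lambda:X\to\R\cup\{+\infty\}$ convex and lower semi-continuous and $\Phi_\lambda\in C^1(V)$. If \Hy2, \Hy3, \Hs\ and \Hy5{\rm(i)} hold, so does the conclusion of Theorem~\ref{exact}{\rm(b)}.
\end{corollary}

For the second class, take the Schwarz framework, $\Lambda\subset(0,\infty)$, and
\begin{equation}\label{model}
f(\lambda;u)=\int_\Omega j(u,|\nabla u|)+\frac1p\int_\Omega|u|^p-\lambda\int_\Omega G(|x|,u).
\end{equation}
Here $j\in C^1(\R\times[0,\infty))$ is strictly convex in its second variable and, for some $\alpha_0,s_0>0$ and some nondecreasing function $\alpha$,
\begin{gather*}
\alpha_0\rho^p\leq j(|s|,\rho)\leq j(s,\rho)\leq\alpha(|s|)\rho^p,\qquad|j_s(s,\rho)|\leq\alpha(|s|)\rho^p,\\
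sj_s(s,\rho)\geq0\quad\text{for $|s|\geq s_0$}.
\end{gather*}
Moreover $G(r,0)=0$, $G_s$ is continuous, $G_s(\cdot,s)$ is nonincreasing for $s\geq0$, and
\[
0\leq G(r,s)\leq G(r,|s|),\qquad|G_s(r,s)|\leq C(|s|^{p-1}+|s|^{p^*-1}).
\]

\begin{corollary}\label{quasi}
Let $f$ be given by \eqref{model}, and let $\Gamma$ consist of the paths from $0$ to a fixed element of $\Sigma$. If \Hy2 holds, so does the conclusion of Theorem~\ref{exact}{\rm(b)}. Thus, for almost every $\lambda$, there is a bounded Palais-Smale sequence of nonnegative, radially nonincreasing functions at the level $c(\lambda)$.
\end{corollary}

We turn to the \emph{exceptional set} $E(f)$, consisting of the $\lambda\in\Lambda$ for which $f(\lambda;\cdot)$ has no $(SBPS)_{c(\lambda)}$-sequence. In the trivial framework these are the $\lambda$ with no bounded Palais-Smale sequence at the level $c(\lambda)$. Call $U\subset\R$ \emph{left open} if for each $x\in U$ it contains an interval $(x-\delta,x]$, $\delta>0$. A \emph{left $G_\delta$} is a countable intersection of left open sets.

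\begin{theorem}\label{except}
Let $\Lambda=[1,2]$.
\begin{itemize}
\item[(a)] Let $f=A-\lambda B$ satisfy \Hy2 and \Hy4, with $A$ continuous, $B\geq0$ Lipschitz on bounded sets, and $A$ or $B$ coercive. Then $E(f)$ is a left $G_\delta$ of measure zero.
\item[(b)] Conversely, every left $G_\delta$ set $E\subset\Lambda$ of measure zero equals $E(f)$ for such a family. One can take the trivial framework on a separable Hilbert space, $A$ and $B$ of class $C^\infty$, and $\Gamma$ the class of paths joining two fixed points.
\end{itemize}
\end{theorem}

Every null set lies in a null $G_\delta$ set, and open sets are left open. Hence, already in the setting of \cite{Jj}, the exceptional set can contain any prescribed null set. It can be residual and have Hausdorff dimension one in every subinterval.

Finally, neither \eqref{epic} nor \Hy5(ii) can be omitted.

\begin{proposition}\label{counter}
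{\rm(a)} Theorem~\ref{lsc} is false without \eqref{epic}.

{\rm(b)} In the Schwarz framework there is a locally Lipschitz family $A-\lambda B$, satisfying \Hy1--\Hy3, \Hs\ and \Hy5{\rm(i)}, such that for every $\lambda$ and every bounded Palais-Smale sequence $(u_h)$ at the level $c(\lambda)$ one has $\liminf_h\dist_X(u_h,\Sigma)>0$.
\end{proposition}

\section{Proof of the results}\label{proofs}
As in \cite{JT}, we use Denjoy's theorem: a finite function has an infinite one-sided derivative only on a null set \cite[Chapter IX, \S4]{saks}. Thus for almost every $\lambda\in\Lambda$ there are $Q\geq0$ and a sequence $(\lambda_h)\subset\Lambda$ increasing strictly to $\lambda$ with
\[
c(\lambda_h)\leq c(\lambda)+Q(\lambda-\lambda_h).
\]
Until the end of Section~\ref{pfexact} we assume \Hy1--\Hy4, fix such a $\lambda$, and write $g=f(\lambda;\cdot)$ and $c=c(\lambda)$.

Given $\gamma\in\Gamma$, $\delta>0$ and a compact $M\subset\Dis\setminus\Sf$, Proposition~\ref{approx} applied to $\hat\gamma$ yields $\tilde\gamma\in\Gamma$ with
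\begin{equation}\label{tilde}
f(\mu;\tilde\gamma(\tau))\leq f(\mu;\gamma(\tau))\ \text{on $\Lambda\times\Dis$},\qquad\tilde\gamma^*=\hat\gamma^*,\qquad\|\tilde\gamma-\tilde\gamma^*\|_V\leq\delta\ \text{on $M$}.
\end{equation}
The first lemma adapts the choice of paths in \cite{JT,sq}. The continuous majorant $\zeta$ will be respected by all later deformations and polarizations.

\begin{lemma}\label{paths}
There is $R_0>0$ such that, for every $\eps>0$, there are $\gamma_0\in\Gamma$, $\eta>0$ and $\zeta\in C(\Dis,\R)$ with the following properties: $g\circ\gamma_0\leq\zeta\leq c+\eps$, the compact set $M=\{\zeta\geq c-\eta\}$ is nonempty and disjoint from $\Sf$, and
\[
\|\gamma_0\|\leq R_0,\qquad\|\gamma_0-\gamma_0^*\|_V\leq\eps\qquad\text{on $M$.}
\]
\end{lemma}
\begin{proof}
Let $\eta_h=\lambda-\lambda_h$. Take an element of $\Gamma$ on which $f(\lambda_h;\cdot)\leq c(\lambda_h)+\eta_h$, compose it with $\tau\mapsto\tau/\max\{|\tau|,1/2\}$, and apply \eqref{tilde}. We get $\gamma_h\in\Gamma$ such that $f(\lambda_h;\gamma_h)\leq c+(Q+1)\eta_h$ on $\Dis$ and
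\[
g\circ\gamma_h\leq a(\lambda)\ \text{for $|\tau|\geq\tfrac12$},\qquad\|\gamma_h-\gamma_h^*\|_V\leq\eta_h\ \text{for $|\tau|\leq\tfrac12$}.
\]
The sets $N_h=\{g\circ\gamma_h>c-2\eta_h\}$ are nonempty. Condition \Hy3 applies to every choice of $u_h\in\gamma_h(N_h)$, the difference quotient being at most $Q+3$. Choosing $u_h$ of nearly maximal norm, we find $R_0$ with $\|\gamma_h\|\leq R_0-1$ on $N_h$ for all $h$. Choosing $u_h$ with $g(u_h)\geq\min\{\sup g\circ\gamma_h,c+1\}-\eta_h$, we find $\sup g\circ\gamma_h\to c$.

Fix $h$ so large that $\eta_h<\eps$, $a(\lambda)<c-2\eta_h$ and $g\circ\gamma_h\leq c+\eps$. Put $\gamma_0=\gamma_h$ and $\eta=\eta_h$. Then $\overline{N_h}$ lies in $\{|\tau|\leq1/2\}$, hence in the open set
\[
O=\{\tau:|\tau|<1,\ \|\gamma_0(\tau)\|<R_0,\ \|\gamma_0(\tau)-\gamma_0(\tau)^*\|_V<\eps\}.
\]
Take a continuous $\zeta:\Dis\to[c-2\eta,c+\eps]$ equal to $c+\eps$ on $\overline{N_h}$ and to $c-2\eta$ outside $O$.
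\end{proof}

Fix $\sigma_0\in(0,1/3]$ such that $2\sigma_0$ is less than the infimum in \eqref{epic}. In the next lemma paths are lifted to the epigraph, as in \cite{dm,sqrad}. Its constants do not depend on $k$.

\begin{lemma}\label{step}
Let $\zeta,\eta,M$ be as in Lemma~\ref{paths}. Let $k\geq1$, $r>0$, $0<\sigma\leq\sigma_0$, $b\in\R$, and let $\gamma\in\Gamma$ satisfy $g\circ\gamma\leq\min\{\zeta,b\}$. Then at least one of the following holds:
\begin{itemize}
\item[(A)] there is $v\in X$ with $\dist_k(v,\gamma(M))\leq r$, $|g(v)-b|\leq3\sigma r$ and $|dg|_k(v)\leq3\sigma$;
\item[(B)] there is $\gamma'\in\Gamma$ with $\|\gamma'-\gamma\|_k\leq r$, $g\circ\gamma'\leq\zeta$ and $g\circ\gamma'\leq\max\{b-2\sigma r,c-\eta\}$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that some $(v,\xi)\in\epi g$ has $\dist_k(v,\gamma(M))\leq r$, $|\xi-b|\leq3\sigma r$ and $|d\G_g|_k(v,\xi)\leq2\sigma$. Since $|d\G_g|\leq|d\G_g|_k$, the choice of $\sigma_0$ forces $\xi=g(v)$. Then $|dg|_k(v)\leq2\sigma/\sqrt{1-4\sigma^2}\leq3\sigma$, and (A) holds.

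Otherwise Lemma~\ref{qdl} applies to $\G_g$, in the metric induced by $\|\cdot\|_k$, with $Z=\{(v,\xi)\in\epi g:v\in\gamma(M)\}$, $\ell=b-\sigma r$ and $\delta=\sigma r$. Let $\vartheta\in C(\Dis,[0,1])$ be $1$ on $M$ and $0$ on $\Sf$, and set
\[
(\gamma'(\tau),\zeta'(\tau))={\mathcal D}\big((\gamma(\tau),\min\{\zeta(\tau),b\}),\vartheta(\tau)\big).
\]
Then $\gamma'=\gamma$ on $\Sf$, $\|\gamma'-\gamma\|_k\leq r$ and $g\circ\gamma'\leq\zeta'\leq\zeta$. Moreover $\zeta'\leq b-2\sigma r$ on $M$, while $\zeta<c-\eta$ outside $M$. This is (B).
\end{proof}

\subsection{Proof of Theorem~\ref{lsc}}
For small $\eps$, apply Lemma~\ref{step} to $\gamma_0$ with $k=1$, $b=c+\eps$ and $r=\sigma=\sqrt\eps$. Alternative (B) contradicts the definition of $c$. So there is $v$ with
\begin{gather*}
\|v\|\leq R_0+\sqrt\eps,\qquad|g(v)-c|\leq4\eps,\qquad|dg|(v)\leq3\sqrt\eps,\\
\|v-v^*\|_V\leq\eps+(1+C_\Theta)\sqrt\eps .
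\end{gather*}
Letting $\eps\to0$ gives an $(SBPS)_c$-sequence. If $u$ is a cluster point of such a sequence, then $u=u^*$ by \eqref{lip}. By lower semi-continuity $(u,c)\in\epi g$ and $|d\G_g|(u,c)=0$. By \eqref{epic}, $g(u)=c$, and so $|dg|(u)=0$. \qed

\subsection{Proof of Theorem~\ref{exact}}\label{pfexact}
Let $0<\eps<1$ be such that $\sigma:=C_\Theta\eps\leq\sigma_0$, and take $\gamma_0,\eta,\zeta,M$ from Lemma~\ref{paths}. Put $\Gamma_\zeta=\{\gamma\in\Gamma:g\circ\gamma\leq\zeta\}$, and let $\|\cdot\|_M$ be the norm of $C(M,V)$. By \eqref{lip}, $\gamma^*|_M\in C(M,V)$ for every $\gamma\in\Gamma$. For $\omega\in C(M,V)$ define, with $\inf\emptyset=+\infty$,
\[
I(\omega)=\sup_{\delta>0}\ \inf\Big\{\sup_\Dis g\circ\gamma:\ \gamma\in\Gamma_\zeta,\ \|\gamma^*-\omega\|_M<\delta\Big\}.
\]
The functional $I$ is lower semi-continuous, $I\geq c$, and $I(\gamma^*|_M)\leq\sup g\circ\gamma$ for $\gamma\in\Gamma_\zeta$. In particular $I(\gamma_0^*|_M)\leq c+\eps$. Ekeland's principle \cite{ekeland} gives $\omega\in C(M,V)$ such that $b:=I(\omega)\in[c,c+\eps]$, $\|\omega-\gamma_0^*\|_M\leq1$, and
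\begin{equation}\label{ek}
I(\omega')\geq b-\eps\|\omega'-\omega\|_M\qquad\text{for all $\omega'\in C(M,V)$.}
\end{equation}
The set $K=\omega(M)$ is compact in $V$, and $\|\cdot\|_V\leq R_0+2$ on $K$. Since $I(\omega)<\infty$, we have $K\subset\overline\Sigma$.

We claim that for every $k\geq1$ and $0<r<\eta/(2\sigma)$ there is $v\in X$ with
\begin{equation}\label{claim}
\dist_V(v,K)\leq2r,\qquad|g(v)-b|\leq4\sigma r,\qquad|dg|_k(v)\leq3\sigma.
\end{equation}
Let $0<\delta<\sigma r/2$. Choose $\gamma\in\Gamma_\zeta$ with $\|\gamma^*-\omega\|_M<\delta$ and $g\circ\gamma\leq b+\delta$. By \eqref{tilde} and \Hs, replacing $\gamma$ with $\tilde\gamma$ preserves these properties, so we may also assume $\|\gamma-\gamma^*\|_M\leq\delta$. Apply Lemma~\ref{step} with $b+\delta$ in place of $b$. Suppose that (B) holds. Since $b-2\sigma r>c-\eta$, we obtain $\gamma'\in\Gamma_\zeta$ with $g\circ\gamma'\leq b+\delta-2\sigma r$. Since $\|\cdot\|_V\leq\|\cdot\|_k$, we have $\|(\gamma')^*-\omega\|_M\leq C_\Theta r+\delta$. Then \eqref{ek} gives
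\[
b+\delta-2\sigma r\geq I((\gamma')^*|_M)\geq b-\sigma r-\eps\delta,
\]
which contradicts $2\delta<\sigma r$. Hence (A) holds. As $\|\gamma-\omega\|_M\leq2\delta\leq r$, this proves \eqref{claim}.

Now let $v_k$ satisfy \eqref{claim} with $r=r_k\to0$. Since $K$ is compact, a subsequence converges in $V$ to some $u\in K$. The slopes increase with $k$, so after relabelling we still have $|dg|_k(v_k)\leq3C_\Theta\eps$. Also $g(v_k)\to b\in[c,c+\eps]$. As $\eps$ is arbitrarily small, (a) follows with $R=R_0+2$.

Under \Hy5(ii) we get $u\in\overline\Sigma\cap X=\Sigma$, $g(u)\in[c,c+\eps]$ and $|dg|_\infty(u)\leq3C_\Theta\eps$. By \Hy5(i), $\|u\|$ is bounded independently of $\eps$. This proves (b). \qed

\subsection{Proof of Corollary~\ref{convex}}
We check \eqref{epic} and \Hy5(ii) for $g=\Psi+\Phi$. Let $z,w\in\dom\Psi$ and $T(v)=v-w$. By convexity, \eqref{descent} holds near $z$ for every $\ell>\Psi(w)+\Phi(z)+d\Phi(z)(w-z)$. With $w=z$, Lemma~\ref{crit} gives $|d\G_g|(z,\xi)=1$ for $\xi>g(z)$. With general $w$ and finite slope, it gives
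\begin{equation}\label{vi}
\Psi(z)\leq\Psi(w)+d\Phi(z)(w-z)+|dg|_k(z)\|w-z\|_k .
\end{equation}
(So far only $\Phi\in C^1(X)$ has been used. Thus Theorem~\ref{lsc}, with $-\lambda$ as parameter, covers the Mountain Pass families of \cite{bimm}, where $\Psi\geq0$ is coercive.)

Let $(v_k)$ be as in \Hy5(ii). By \Hy5(i) and reflexivity, $u\in X$ and $v_k\rightharpoonup u$ in $X$, so $g(u)\leq b$. Taking $z=v_k$ in \eqref{vi} and letting $k\to\infty$, we get
\[
b-\Phi(u)\leq\Psi(w)+d\Phi(u)(w-u)+\sigma\|w-u\|_V.
\]
The choice $w=u$ shows that $g(u)=b$. Hence $g(u)-g(w)\leq(\sigma+o(1))\|w-u\|_V$ as $w\to u$, and \eqref{strong} gives $|dg|_k(u)\leq\sigma$ for all $k$. \qed

\subsection{Proof of Corollary~\ref{quasi}}
Write $g=f(\lambda;\cdot)=J+\Phi$, where $J(u)=\int_\Omega j(u,|\nabla u|)$. The functional $\Phi$ is Lipschitz on bounded subsets of $V$, and $J$ is weakly sequentially lower semi-continuous \cite{ioffe}. Conditions \Hy3 and \Hy5(i) follow from $G\geq0$ and $j\geq\alpha_0\rho^p$. Polarization of nonnegative functions preserves the first two integrals in \eqref{model} and does not decrease the third \cite{vansch,sqrad}. So \Hs\ holds with $\hat\gamma=|\gamma|$. It remains to prove \eqref{epic} and \Hy5(ii). The exponential test function below goes back to \cite{bmp}; for \eqref{epic} when $p=2$, see also \cite{pelsqu}.

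\emph{Step 1: a descent direction.} Let $u\in\dom J$, $\ell>g(u)$ and $\eps>0$. We construct $\delta>0$ and a continuous map $T:X\to X$, bounded on bounded sets, such that $\|T(u)\|<\eps$ and
\begin{equation}\label{goal}
\|T(v)\|_V\leq\eps\ \text{ and \eqref{descent} holds},\quad\text{if $v\in\dom J$, $\|v-u\|_V<\delta$, $0\leq t\leq\delta$.}
\end{equation}
Let $L$ be a Lipschitz constant of $\Phi$ near $u$ in $V$. Decreasing $\eps$, we may assume $g(u)+(2+L)\eps\leq\ell$. Write $v^{(m)}=\max\{-m,\min\{v,m\}\}$, and fix $m\geq s_0+1$ with $2\|u-u^{(m)}\|<\eps$. Let $\beta=\alpha(m+1)/\alpha_0$, and let $\varphi$ be the odd function with $\varphi(s)=(e^{\beta s}-1)/\beta$ for $s\geq0$, so that $\varphi'=1+\beta|\varphi|$. Take $\chi\in C_c^\infty(\R,[0,1])$ with $\chi=1$ on $[-m,m]$ and $|\chi'|\varphi(2m)\leq1$. Define
\[
T(v)=\chi(v)\varphi(w)+2(v-v^{(m)}),\qquad w=v^{(m)}-u^{(m)}.
\]
This map is continuous and bounded on bounded sets, $\|T(u)\|<\eps$, and $|T(v)-T(u)|\leq C|v-u|$ pointwise. This gives the first half of \eqref{goal}. Next,
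\[
\nabla T(v)=\theta_1\nabla v-\theta_2\nabla u^{(m)},\qquad\theta_2=\chi(v)\varphi'(w),
\]
where $\theta_1=1+\beta|T(v)|$ on $\{|v|\leq m\}$ and $\theta_1=2+\chi'(v)\varphi(w)$ elsewhere. Both coefficients are bounded independently of $v$, and $\theta_1\geq1$. Put $v_t=v-tT(v)$, with $t$ small independently of $v$. Since $j(s,\cdot)$ is convex and increasing,
\[
j(v_t,|\nabla v_t|)\leq(1-t\theta_1)j(v_t,|\nabla v|)+t\,\theta_1j\big(v_t,\tfrac{\theta_2}{\theta_1}|\nabla u^{(m)}|\big).
\]
The first term on the right is at most $(1-t)j(v,|\nabla v|)$. On $\{|v|\leq m\}$ this follows from $|j_s|\leq\beta j$ for $|s|\leq m+1$ and from $(1-t-x)e^x\leq1-t$, with $x=t\beta|T(v)|$. On $\{|v|>m\}$, the functions $T(v)$ and $v_t$ have the sign of $v$ and $s_0\leq|v_t|\leq|v|$, so it follows from the sign condition on $j_s$.

The factor of $t$ in the second term vanishes where $\chi(v)=0$, hence is at most $C|\nabla u|^p$. It tends to $j(u,|\nabla u^{(m)}|)$ a.e.\ when $v\to u$ a.e.\ and $t\to0$. By dominated convergence, $J(v_t)\leq(1-t)J(v)+t(J(u)+\eps)$ for $\delta$ small. For $\delta$ small we also have
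\[
\Phi(v_t)\leq\Phi(v)+Lt\eps\leq(1-t)\Phi(v)+t(\Phi(u)+\eps+L\eps).
\]
Adding the two estimates proves \eqref{goal}. Since $\eps$ and $\ell$ are arbitrary, Lemma~\ref{crit} gives $|d\G_g|(u,\xi)=1$ for all $\xi>g(u)$, and \eqref{epic} holds.

\emph{Step 2: convergence of the energy.} Let $(v_k)$ be as in \Hy5(ii). As before, $v_k\rightharpoonup u$ in $X$ and $g(u)\leq b$. For large $k$, \eqref{goal} allows us to apply Lemma~\ref{crit} at $v_k$ in the norm $\|\cdot\|_k$:
\[
g(v_k)\leq\ell+\sigma\max\{\eps,\|T(v_k)\|/k\}.
\]
Hence $b\leq\ell+\sigma\eps$ for all $\ell>g(u)$ and $\eps>0$. So $g(u)=b$ and $J(v_k)\to J(u)$.

\emph{Step 3: convergence in $X$.} We use a classical argument, cf.\ \cite{visintin}, and pass to subsequences freely. By Egorov's theorem, $\Omega$ is exhausted up to a null set by sets $\Omega'$ of finite measure on which $u$ is bounded and $v_k\to u$ uniformly. Lower semi-continuity on $\Omega'$ and on its complement gives $\int_{\Omega'}j(v_k,|\nabla v_k|)\to\int_{\Omega'}j(u,|\nabla u|)$. Consequently the nonnegative functions
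\[
j(v_k,|\nabla v_k|)+j(v_k,|\nabla u|)-2j\big(v_k,\tfrac12|\nabla v_k+\nabla u|\big)
\]
tend to $0$ in $L^1(\Omega')$, by dominated convergence for the second term and lower semi-continuity for the third. By strict convexity, this expression is positive for $\nabla v_k\ne\nabla u$ and increases as $\nabla v_k$ moves away from $\nabla u$ along a ray. Hence $\nabla v_k\to\nabla u$ a.e.\ in $\Omega$. Since $J(v_k)\to J(u)$, the integrands converge in $L^1(\Omega)$, and $j\geq\alpha_0\rho^p$ gives $v_k\to u$ in $X$. Thus \Hy5(ii) holds. \qed

\subsection{Proof of Theorem~\ref{except}}
(a) In \Hy3 the quotient is $B(u_h)$, so $B(u_h)$ and $A(u_h)$ are bounded above. Hence \Hy3 holds, and $E(f)$ is null by Theorem~\ref{lsc}. The function $c$ is nonincreasing, and upper semi-continuous as an infimum of continuous functions. So it is left continuous. Let $\Lambda_n$ be the set of $\lambda$ admitting an $(SBPS)_{c(\lambda)}$-sequence in the closed ball of radius $n$. On that ball,
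\[
|f(\lambda;\cdot)-f(\mu;\cdot)|\leq C_n|\lambda-\mu|,\qquad|df(\lambda;\cdot)|\leq|df(\mu;\cdot)|+C_n|\lambda-\mu|.
\]
A diagonal argument shows that $\Lambda_n$ contains the limits of its increasing sequences. Therefore $(1-\frac1n,2]\setminus\Lambda_n$ is left open, and $E(f)$ is the intersection of these sets.

(b) We first construct the intended minimax value $\bar c$. We then cut countably many passes through a barrier, with heights whose infimum is $\bar c$.

\emph{Step 1: the level.} Write $E=\bigcap_{n\geq1}U_n$, with $U_n$ left open and of measure at most $2^{-n}$. The connected components of $U_n$ are intervals $(\alpha,\beta)$ or $(\alpha,\beta]$. Let $\mu_n$ be Lebesgue measure on $U_n$ plus, for each component $(\alpha,\beta]$, an atom of mass $\beta-\alpha$ at $\beta$. Then $\mu=\sum_n\mu_n$ has mass at most $2$. Set
\[
\bar c(x)=-2x-\mu((-\infty,x))\in[-6,-1],\qquad x\in[\tfrac12,2].
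\]
This function is left continuous. Put $d_n(x)=\mu_n(I\cap[x,\infty))$ if $x$ lies in the component $I$ of $U_n$, and $d_n(x)=0$ if $x\notin U_n$. Then $d_n\leq2^{1-n}$ and
\begin{equation}\label{dn}
\min\{\tau,d_n(x)\}\leq\mu_n([x,x+\tau))\qquad\text{for $\tau>0$},
\end{equation}
because $[x,x+\tau)$ either lies in $I$ or contains $I\cap[x,\infty)$.

\emph{Step 2: the profiles of the passes.} Let $s_x(b)=14$ for $b<1$, and $s_x(b)=\min_{m\leq n}d_m(x)$ for $n\leq b<n+1$, $n\geq1$. Fix a smooth probability density $\rho$ supported in $(0,1/2)$, and set
\[
\delta_x(b)=\int s_x(b+r)\rho(r)\,dr,\qquad p_x(b)=\bar c(x)+xb-\int_b^\infty\delta_x,\qquad P(b)=16b-7.
\]
The function $\delta_x$ is smooth and nonincreasing, equals $14$ for $b\leq1/2$, and $s_x(b+1)\leq\delta_x(b)\leq s_x(b)$. Hence $p_x$ is smooth and concave, and
\begin{equation}\label{pb}
-22\leq p_x(0)\leq-8,\qquad\tfrac12\leq p_x'\leq16,\qquad P-p_x\geq1\ \text{on $[0,\infty)$}.
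\end{equation}
For $\lambda\in[1,2]$ let $q_x(b)=p_x(b)-\lambda b$, $b\geq0$. If $\tau=\lambda-x>0$, then $q_x\to-\infty$ at infinity, and $q_x$ is maximal where $\delta_x=\tau$. The maximum is $\bar c(x)-\int_0^\infty\min\{\tau,\delta_x\}$. By \eqref{dn} the integral is at most $\tau+\mu([x,\lambda))$, whence
\begin{equation}\label{height}
\bar c(\lambda)+(\lambda-x)\leq\max q_x\leq\bar c(x)\qquad\text{for $x<\lambda$}.
\end{equation}
For $x\geq\lambda$, letting $b\to\infty$ shows that $\sup q_x\geq\bar c(\lambda)$ as well.

\emph{Step 3: the functional.} Choose a dense sequence $(x_i)$ in $[\frac12,2]$ such that, for each $n$, the points $(x_i,\bar c(x_i))$ with $x_i\notin U_n$ are dense in the graph of $\bar c$ over $[\frac12,2]\setminus U_n$. Let $\chi,W\in C^\infty(\R)$ satisfy
\begin{gather*}
\chi(0)=1,\quad\chi'<0\ \text{on $[0,\tfrac14)$},\quad\chi=0\ \text{on $[\tfrac14,\infty)$},\\
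W=0\ \text{on $[0,4]$},\quad W'>0\ \text{on $(4,\infty)$},\quad W(+\infty)=+\infty.
\end{gather*}
Let $(e_i)$ be the standard basis of $\ell^2$. On $X=\R\times\ell^2\times\R$ define
\begin{align*}
F(b,z)&=P(b)-\lambda b-\sum_i\chi(|z-e_i|^2)\big(P(b)-p_{x_i}(b)\big),\\
f(\lambda;y,z,t)&=F(y^2,z)+W(|z|^2)+22(1-t^2)^2 .
\end{align*}
The balls ${\mathcal B}_i=\{|z-e_i|<1/2\}$ are uniformly separated. So $f=A-\lambda B$ with $B=y^2$ and $A$ smooth, and $A$ is coercive by \eqref{pb}. Outside the balls, $F(b,z)=(16-\lambda)b-7$. For $z\in{\mathcal B}_i$, $F(\cdot,z)$ is a convex combination of this function and $q_{x_i}$, and $F(\cdot,z)\geq q_{x_i}$. In all cases
\[
F(\cdot,z)\ \text{is concave},\qquad-22\leq F(0,z)\leq-7,\qquad F_b(0,z)>0,\qquad|F_b|\leq16.
\]
Let $\Gamma$ be the class of paths from $(0,0,-1)$ to $(0,0,1)$. Then $a(\lambda)=-7$.

\emph{Step 4: $c=\bar c$ on $\Lambda$.} Consider a path in $\Gamma$. If $F_b(y^2,z)>0$ all along it, then $F\geq-22$ on it by concavity, so $f\geq0>\bar c(\lambda)$ where $t=0$. Otherwise $F_b(y^2,z)=0$ at some point. There $z\in{\mathcal B}_i$ for some $i$, and $f\geq\max F(\cdot,z)\geq\sup q_{x_i}\geq\bar c(\lambda)$. So $c(\lambda)\geq\bar c(\lambda)$.

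Conversely, let $x_i<\lambda$. Starting from $(0,0,-1)$, move $z$ to $e_i$ along a segment, increase $y$ until $q_{x_i}(y^2)\leq-29$, move $t$ to $1$, and undo the first two moves. By \eqref{height}, $f\leq\bar c(x_i)$ on this path. Letting $x_i\nearrow\lambda$ gives $c(\lambda)=\bar c(\lambda)$. In particular \Hy2 holds.

\emph{Step 5: $E(f)\subset E$.} Let $\lambda\in\Lambda\setminus U_n$. Choose $x_{i_h}\notin U_n$ with $x_{i_h}\to\lambda$ and $\bar c(x_{i_h})\to c(\lambda)$. Then $\delta_{x_{i_h}}=0$ on $[n,\infty)$. At the point $(\sqrt n,e_{i_h},1)$ the functional has value $\bar c(x_{i_h})+n(x_{i_h}-\lambda)$ and gradient $(2\sqrt n(x_{i_h}-\lambda),0,0)$. These points form a bounded Palais-Smale sequence at the level $c(\lambda)$.

\emph{Step 6: $E\subset E(f)$.} Let $(y_h,z_h,t_h)$ be a bounded Palais-Smale sequence at the level $c(\lambda)\in[-6,-1]$, and put $b_h=y_h^2$. We pass to subsequences so that all the bounded real sequences below converge. The $t$-derivative shows that $22(1-t_h^2)^2$ tends to $0$ or $22$. The $z$-derivative shows that $W(|z_h|^2)\to0$, since $F$ does not depend on $z$ for $|z|\geq2$. If $b_h\to0$, the level would lie in $[-22,-7]\cup[0,15]$. So $\lim b_h>0$, and the $y$-derivative gives $F_b(b_h,z_h)\to0$. By concavity $F(b_h,z_h)\geq-22-o(1)$, which excludes the limit $22$ above. Thus $F(b_h,z_h)\to c(\lambda)$.

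Since $F_b(b_h,z_h)\to0$, we have $z_h\in{\mathcal B}_{i_h}$ for some $i_h$, and $r_h=|z_h-e_{i_h}|$ does not tend to $1/2$. The $z$-derivative has norm at least $2r_h|\chi'(r_h^2)|$ by \eqref{pb}, so $r_h\to0$. Writing $\xi_h=x_{i_h}$, we obtain
\begin{equation}\label{ps}
q_{\xi_h}(b_h)\to c(\lambda),\qquad q_{\xi_h}'(b_h)=\delta_{\xi_h}(b_h)-(\lambda-\xi_h)\to0 .
\end{equation}
In particular $\lim(\lambda-\xi_h)\geq0$. Suppose the limit is positive. Then the maximum points of $q_{\xi_h}$ are bounded, because $\delta_x(b)\leq2^{2-b}$ for $b\geq1$. Concavity and \eqref{ps} give $\max q_{\xi_h}\to c(\lambda)$, contrary to \eqref{height}. Hence $\xi_h\to\lambda$ and $\delta_{\xi_h}(b_h)\to0$. For an integer $n\geq1+\sup b_h$ it follows that
\begin{equation}\label{last}
\min_{m\leq n}d_m(\xi_h)\to0,\qquad\liminf_h\bar c(\xi_h)\geq\bar c(\lambda),
\end{equation}
the second because $\bar c(\xi_h)\geq q_{\xi_h}(b_h)+(\lambda-\xi_h)b_h$.

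Suppose now that $\lambda\in E$. Let $m\leq n$, and let $I$ be the component of $U_m$ containing $\lambda$. If $\lambda$ is interior to $I$, then $\liminf d_m(\xi_h)\geq\sup I-\lambda>0$. Otherwise $I=(\alpha,\lambda]$, and $\bar c(x)\leq\bar c(\lambda)-(\lambda-\alpha)$ for $x>\lambda$. By the second part of \eqref{last}, $\xi_h\in I$ for large $h$, so $d_m(\xi_h)\geq\lambda-\alpha$. Thus $\liminf d_m(\xi_h)>0$ for every $m\leq n$, contrary to the first part of \eqref{last}. Therefore $\lambda\notin E$. \qed

\subsection{Proof of Proposition~\ref{counter}}
(a) In the trivial framework on $\R$, let $f(\lambda;u)=u^2$ for $u<1$ and $f(\lambda;u)=(u-1)^2$ for $u\geq1$, and take the paths from $0$ to $1$. All the assumptions except \eqref{epic} hold, and $c(\lambda)=1$. The slope tends to $2$ along every sequence on which $f\to1$.

(b) Let $\Omega$ be the unit ball, $N\geq3$, $p=2$, $\|u\|=\|\nabla u\|_{L^2}$, and
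\[
D(u)=\int_\Omega|\nabla u|-\int_\Omega|\nabla u^*|=\int_\Omega|\nabla u|-(N-1)\int_\Omega\frac{u^*}{|x|}.
\]
Since $1/|x|\in L^2(\Omega)$, $D$ is Lipschitz on $X$. It is positively $1$-homogeneous, vanishes on $\Sigma$, and is invariant under $u\mapsto|u|$ and under polarization. Let $w$ be the sum of two disjointly supported translates of a nonzero $w_0\in\Sigma\cap C_c^\infty(\Omega)$ with small support, normalized by $\|w\|_{L^2}=1$. Then $D(w)=(2-2^{1-1/N})\|\nabla w_0\|_{L^1}>0$. For $\lambda\in[1,2]$ let $f=A-\lambda B$, where
\[
A(u)=\Big(\|u\|+2\|w\|\Big(\|u\|_{L^2}-\frac{D(u)}{D(w)}\Big)^+\Big)^2,\qquad B(u)=\|u\|_{L^2}^4.
\]
Choose $R$ so large that $f<0$ on the segment from $Rw$ to $Rw^*$, and let $\Gamma$ consist of the paths from $0$ to $Rw^*$. We have $f\geq\|u\|^2-C\|u\|^4$. Using this and the polygonal path through $Rw$,
\[
a(\lambda)=0<c(\lambda)\leq\max_{t\geq0}(t^2\|w\|^2-\lambda t^4)=\frac{\|w\|^4}{4\lambda}.
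\]
The other listed assumptions hold because $A$ is coercive, $B\geq0$, and $f$ is invariant under $u\mapsto|u|$ and under polarization.

Let $(u_h)$ be a bounded Palais-Smale sequence at the level $c=c(\lambda)$. Lemma~\ref{crit} with $T(v)=\pm v$ gives $2A(u_h)-4\lambda B(u_h)\to0$. So $A(u_h)\to2c$, $\lambda B(u_h)\to c$, and
\[
\frac{A(u_h)^{1/2}}{\|u_h\|_{L^2}}\to(4\lambda c)^{1/4}\leq\|w\|.
\]
By the definition of $A$, this forces $\liminf D(u_h)\geq\frac12D(w)(c/\lambda)^{1/4}>0$. Since $D$ is Lipschitz and vanishes on $\Sigma$, the assertion follows. \qed

\end{document}
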